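\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\poa}{\mathrm{PoA}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ir}{\mathcal{I}_R}
\newcommand{\Pairs}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}^n_{f,w}}

\begin{document}
\title{Utility Design for Distributed Resource Allocation:\\
A Short Proof of the Exact Price of Anarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To design the utility functions of a multiagent system, one needs to know how inefficient the resulting equilibria can be. For distributed resource allocation, Paccagnan, Chandan and Marden showed that a small linear program gives this price of anarchy exactly, and that a second one gives the best utilities. Earlier proofs establish exactness by building a worst-case game from a solution of the program and verifying its equilibrium conditions. We give a proof without this step. Farkas' lemma, applied to the definition of the price of anarchy, yields a certificate with one multiplier per agent. Since the agents are interchangeable, the multipliers can be replaced by their mean. The primal, dual and design programs then follow in a few lines each, in full generality. The argument also shows that, with $n$ agents, the worst case is attained on at most $n+1$ resources.
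\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{eams} of vehicles, sensors or robots often have to divide a set of tasks among themselves with no coordinator. In the \emph{game design} approach, each member receives a local utility function, and a learning rule steers the team to a Nash equilibrium. The quality of the design is then measured by its \emph{price of anarchy} \cite{KP}, the fraction of the optimal welfare that every equilibrium of every instance is sure to collect.

The main theorem of Paccagnan, Chandan and Marden \cite[Theorem~2]{PCM} expresses this quantity as the reciprocal of the value of a linear program (LP). Their program retains only the \emph{sum} of the agents' equilibrium conditions. That it yields a valid guarantee is a matter of counting. The difficulty is to show that nothing is lost by summing, and this note gives a short reason why that is so.

\medskip\noindent{\bf Related Works.}
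The proof in \cite{PCM} reduces and normalizes the class of games, relaxes the equilibrium conditions, and then shows that the relaxation is tight. For this last step it arranges resources on rings, assigns arcs to the agents, and checks the equilibrium through a potential function. The simplest later proof we know of is due to the same authors \cite{CPM1,CPM2}, and extends Roughgarden's smoothness argument \cite{Rough}. There the guarantee is immediate, while tightness requires an analysis of the constraints that bind at the optimum of a two-variable LP, followed by a matching game on two cycles of $n$ resources. Extensions cover coalitions \cite{FPPM}, where the tight instance has a ring for every permutation of the agents, and information networks \cite{SB}.

Our starting point is instead the primal-dual method of Bil\`o \cite{Bilo1,Bilo2}; see also \cite{NR}. The game used below, with one resource for each pair of sets of agents, is the representative model of \cite{Bilo2}. That paper also writes the associated dual program, which has one multiplier per agent and exponentially many constraints. Averaging the solutions of a symmetric LP is a standard device \cite{BHJ}, and the triples that index the final program come from work of Filmus and Ward on local search \cite{FW,Ward}. What we add is the observation that averaging Bil\`o's multipliers gives exactly the program of \cite{PCM}, with tightness already proved.

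\medskip\noindent{\bf Contributions.}
\begin{enumerate}
\item We prove the primal and dual characterizations of \cite{PCM} (Theorems~\ref{thm:primal} and~\ref{thm:dual}) from one equivalence, Lemma~\ref{lem:key}. The proof needs no worst-case instance, no potential function and no study of binding constraints.
\item We deduce the optimal design (Theorem~\ref{thm:design}) from the same lemma, without the scaling and attainment lemmas of \cite{PCM}.
\item We recover worst-case games afterwards, and show that $n+1$ resources suffice (Corollary~\ref{cor:small}). The construction of \cite{CPM1} uses up to $2n$.
\end{enumerate}

\medskip\noindent{\bf Organization.}
Section~\ref{sec:model} sets up the model. Sections~\ref{sec:char} and~\ref{sec:opt} state the results on characterization and design. The Appendix contains the proofs, which use only textbook facts about linear programming.

\medskip\noindent{\bf Notation.}
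We write $[n]=\{1,\dots,n\}$ and identify functions on $[n]$ with vectors in $\R^n$. Such functions are extended by zero at $0$ and $n+1$.

\section{Model and performance metrics}\label{sec:model}
\subsection{Problem formulation}
Fix $n\ge1$ and a welfare basis function $w\in\R^n_{>0}$. An instance has a set of agents $N\subseteq[n]$ and a finite set $\mathcal R$ of resources with values $v_r\ge0$. Agent $i$ picks a possibly empty set of resources $\sigma_i$ from a nonempty family $\A_i\subseteq2^{\mathcal R}$. If $|\sigma|_r$ counts the users of $r$ in the allocation $\sigma\in\A=\prod_{i\in N}\A_i$, the welfare of $\sigma$ is
\[
W(\sigma)=\sum_{r\in\mathcal R}v_r\,w(|\sigma|_r).
\]

\subsection{Local utilities and the price of anarchy}
The designer chooses $f\in\R^n$, with no restriction on sign or monotonicity. This turns each instance into a game with utilities
\[
U_i(\sigma)=\sum_{r\in\sigma_i}v_r\,f(|\sigma|_r).
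\]
We call $\sigma$ an \emph{equilibrium} if $U_i(\sigma)\ge U_i(\tau_i,\sigma_{-i})$ for all $i\in N$ and $\tau_i\in\A_i$. The set $\mathrm{NE}(G)$ of equilibria of such a game $G$ is nonempty \cite{Ros}.

\begin{definition}
Let $\G$ consist of all the games above in which some allocation has positive welfare. Its price of anarchy is
\[
\poa(f,w,n)=\inf_{G\in\G}\frac{\min_{\sigma\in\mathrm{NE}(G)}W(\sigma)}{\max_{\tau\in\A}W(\tau)}\in[0,1].
\]
\end{definition}

\section{Characterizing the price of anarchy}\label{sec:char}
\subsection{The primal program}
Let $\I$ be the set of triples $(a,x,b)$ of non-negative integers with $1\le a+x+b\le n$, and put
\[
\delta(a,x,b)=af(a+x)-bf(a+x+1).
\]

\begin{theorem}[{\bf Primal program}, {\cite[Theorem 2]{PCM}}]\label{thm:primal}
Let $w\in\R^n_{>0}$ and $f\in\R^n$.
\begin{itemize}
\item[i)] If $f(1)\le0$, then $\poa(f,w,n)=0$.
\item[ii)] If $f(1)>0$, then $\poa(f,w,n)=1/W^\star$, where the following maximum is finite and attained:
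\begin{equation}\label{eq:primal}
\begin{aligned}
W^\star=\max_{\theta\in\R^{\I}_{\ge0}}\ &\sum_{\I}w(b+x)\,\theta(a,x,b)\\
\text{s.t.}\ &\sum_{\I}\delta(a,x,b)\,\theta(a,x,b)\ge0,\qquad
\sum_{\I}w(a+x)\,\theta(a,x,b)=1.
\end{aligned}
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Outline of proof}
All the results of this note come from the following equivalence.

\begin{lemma}\label{lem:key}
Let $w\in\R^n_{>0}$, $f\in\R^n$ and $\mu>0$. Then $\poa(f,w,n)\ge1/\mu$ if and only if there is $\lambda\ge0$ such that
\begin{equation}\label{eq:cert}
w(b+x)-\mu\,w(a+x)+\lambda\,\delta(a,x,b)\le0\qquad\forall(a,x,b)\in\I.
\end{equation}
\end{lemma}

The bound $\poa(f,w,n)\ge1/\mu$ says that $n$ linear inequalities in the resource values, one per agent, imply a further one. By Farkas' lemma, this happens exactly when the implication is certified by multipliers $\lambda_1,\dots,\lambda_n\ge0$. Renaming the agents does not change the problem, so the mean of the multipliers can serve for every agent, and the certificate becomes \eqref{eq:cert}. Each of these steps is an equivalence, which is why no separate tightness argument is needed. Theorem~\ref{thm:primal} follows because \eqref{eq:primal} is the LP dual of minimizing $\mu$ subject to \eqref{eq:cert}.

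\subsection{The dual program}
It is enough to impose \eqref{eq:cert} on the $\mathcal O(n^2)$ triples of
\[
\Ir=\{(a,x,b)\in\I:\ axb=0\ \text{ or }\ a+x+b=n\}.
\]

\begin{theorem}[{\bf Dual program}, {\cite[Theorem 3]{PCM}}]\label{thm:dual}
If $f(1)>0$, the value $W^\star$ of Theorem~\ref{thm:primal} satisfies
\[
W^\star=\min_{\lambda\ge0,\ \mu\in\R}\big\{\mu:\ w(b+x)-\mu\,w(a+x)+\lambda\,\delta(a,x,b)\le0\quad\forall(a,x,b)\in\Ir\big\}.
\]
\end{theorem}

Although the proofs do not use worst-case games, such games can be read off once the theorems are known.

\begin{corollary}\label{cor:small}
If $f(1)>0$, the infimum defining $\poa(f,w,n)$ is attained by a game with at most two actions per agent and at most $n+1$ resources.
\end{corollary}

\section{Optimizing the price of anarchy}\label{sec:opt}
In \eqref{eq:cert}, $\lambda$ and $f$ occur only through the product $\lambda f$. Taking this product as the unknown makes the design problem linear.

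\begin{theorem}[{\bf Optimal design}, {\cite[Theorem 4]{PCM}}]\label{thm:design}
Let $w\in\R^n_{>0}$. The program
\begin{equation}\label{eq:design}
\begin{aligned}
\min_{f\in\R^n,\ \mu\in\R}\ &\mu\\
\text{s.t.}\quad &w(b+x)-\mu\,w(a+x)+af(a+x)-bf(a+x+1)\le0\qquad\forall(a,x,b)\in\Ir
\end{aligned}
\end{equation}
has an optimal solution. Every optimal solution $(f_{\rm opt},\mu_{\rm opt})$ satisfies
\[
\poa(f_{\rm opt},w,n)=\max_{f\in\R^n}\poa(f,w,n)=1/\mu_{\rm opt}.
\]
\end{theorem}

\begin{remark}
The statement in \cite{PCM} has the extra constraint $f(1)\ge1$. Since the triple $(0,0,1)$ already imposes $f(1)\ge w(1)$, this constraint is redundant when $w(1)\ge1$, and in particular under the usual normalization $w(1)=1$. In general it has to be dropped. For $n=1$ and $w(1)=1/2$, it would force $\mu\ge2$ through the triple $(1,0,0)$, although the optimal price of anarchy is $1$.
\end{remark}

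\section{Conclusions}
The programs of \cite{PCM} are exact because the agents are interchangeable: a guarantee proved with unequal weights on their equilibrium conditions can also be proved with equal weights. Together with Farkas' lemma, this fact replaces the worst-case constructions of the earlier proofs, for the characterization and the design problem alike.

\appendices
\section*{Appendix}
We use three standard facts \cite[Chapters 7 and 8]{Sch}.
\begin{itemize}
\item \emph{Farkas' lemma.} A finite system $D\lambda\le c$ has a solution $\lambda\ge0$ if and only if every $v\ge0$ with $v^\top D\ge0$ satisfies $v^\top c\ge0$.
\item \emph{Duality.} If an LP is feasible and has bounded optimal value, then it and its dual have optimal solutions, with equal values.
\item \emph{Basic solutions} (for Corollary~\ref{cor:small} only). If an LP with non-negative variables and $m$ equality constraints has an optimal solution, it has one with at most $m$ nonzero entries.
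\end{itemize}

\section*{Proof of Lemma~\ref{lem:key}}
\begin{proof}
{\bf Step 1: the definition as a linear implication.}
Let $\Pairs$ be the set of pairs $(S,T)$ of subsets of $[n]$, not both empty. For $i\in[n]$ define
\[
d_i(S,T)=\begin{cases}
f(|S|)&\text{if } i\in S\setminus T,\\
-f(|S|+1)&\text{if } i\in T\setminus S,\\
0&\text{otherwise.}
\end{cases}
\]
Given a game and two allocations $\sigma,\tau$, let $v(S,T)$ be the total value of the resources whose set of users is $S$ in $\sigma$ and $T$ in $\tau$. Then
\begin{equation}\label{eq:linear}
W(\sigma)=\sum_{\Pairs}v\,w(|S|),\qquad
W(\tau)=\sum_{\Pairs}v\,w(|T|),\qquad
U_i(\sigma)-U_i(\tau_i,\sigma_{-i})=\sum_{\Pairs}v\,d_i.
\end{equation}
The last identity holds because agent $i$, by switching, leaves the resources with $i\in S\setminus T$ and becomes one more user of those with $i\in T\setminus S$. For $i\in[n]\setminus N$ the last sum is zero.

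We claim that $\poa(f,w,n)\ge1/\mu$ if and only if, for every $v\in\R^{\Pairs}_{\ge0}$,
\begin{equation}\label{eq:impl}
\sum_{\Pairs}v\,d_i\ge0\quad\forall i\in[n]
\qquad\Longrightarrow\qquad
\sum_{\Pairs}v\,\big[\mu\,w(|S|)-w(|T|)\big]\ge0.
\end{equation}
For the ``if'' part, apply \eqref{eq:linear} and \eqref{eq:impl} to an equilibrium $\sigma$ and an optimal allocation $\tau$ of any game. For the converse, note that every $v\ge0$ arises from a game $G_v$: take agents $[n]$, resources $\Pairs$ with values $v$, and $\A_i=\{\sigma_i,\tau_i\}$, where
\[
\sigma_i=\{(S,T):i\in S\},\qquad \tau_i=\{(S,T):i\in T\}.
\]
By \eqref{eq:linear}, the premise of \eqref{eq:impl} says that $\sigma$ is an equilibrium of $G_v$, and the conclusion says that $\mu W(\sigma)\ge W(\tau)$. The conclusion is trivial if $W(\tau)=0$. Otherwise $G_v\in\G$, and it follows from $\poa(f,w,n)\ge1/\mu$.

\smallskip\noindent{\bf Step 2: one multiplier per agent.}
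By Farkas' lemma, \eqref{eq:impl} holds for all $v\ge0$ if and only if there are $\lambda_1,\dots,\lambda_n\ge0$ with
\begin{equation}\label{eq:multi}
\sum_{i=1}^n\lambda_i\,d_i(S,T)\le\mu\,w(|S|)-w(|T|)\qquad\forall(S,T)\in\Pairs.
\end{equation}

\smallskip\noindent{\bf Step 3: averaging.}
For $t=(a,x,b)\in\I$, let $\Pairs_t$ consist of the pairs with $|S\setminus T|=a$, $|S\cap T|=x$ and $|T\setminus S|=b$. These sets are nonempty and partition $\Pairs$. On $\Pairs_t$ we have
\[
|S|=a+x,\qquad |T|=b+x,\qquad \sum_{i=1}^n d_i(S,T)=\delta(t).
\]
Hence \eqref{eq:cert} is \eqref{eq:multi} with every $\lambda_i$ equal to $\lambda$. Conversely, $\Pairs_t$ is invariant under permutations of the agents, so all the $d_i$ have the same mean on $\Pairs_t$. These $n$ means add up to $\delta(t)$, so
\begin{equation}\label{eq:mean}
\frac1{|\Pairs_t|}\sum_{(S,T)\in\Pairs_t}d_i(S,T)=\frac{\delta(t)}n\qquad\forall i\in[n].
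\end{equation}
Averaging \eqref{eq:multi} over each $\Pairs_t$ therefore gives \eqref{eq:cert} with $\lambda=(\lambda_1+\dots+\lambda_n)/n$.
\end{proof}

\section*{Proof of Theorem~\ref{thm:primal}}
\begin{proof}
{\bf Claim i).} At the triple $(0,0,1)$, \eqref{eq:cert} reads $w(1)\le\lambda f(1)$, which is impossible if $f(1)\le0$. By Lemma~\ref{lem:key}, $\poa(f,w,n)<1/\mu$ for every $\mu>0$.

\smallskip\noindent{\bf Claim ii).} Consider the LP
\begin{equation}\label{eq:full}
\mu^\star=\min_{\lambda\ge0,\ \mu\in\R}\{\mu:\ \eqref{eq:cert}\text{ holds}\}.
\end{equation}
It is feasible. Indeed, the constraints with $a+x=0$ read $w(b)\le\lambda bf(1)$ and hold for large $\lambda$, and with $\lambda$ fixed the others hold for large $\mu$, because $w(a+x)>0$. The triple $(0,1,0)$ forces $\mu\ge1$. So the minimum is attained and $\mu^\star\ge1$.

Lemma~\ref{lem:key} gives $\poa(f,w,n)\ge1/\mu^\star>0$. Applied with $\mu=1/\poa(f,w,n)$, it gives the reverse inequality. Finally, the dual of \eqref{eq:full} is \eqref{eq:primal}: $\theta$ collects the multipliers of \eqref{eq:cert}, the variable $\lambda\ge0$ yields the inequality constraint, and the free variable $\mu$ yields the equality. Thus the maximum in \eqref{eq:primal} is attained and $W^\star=\mu^\star$.
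\end{proof}

\section*{Proof of Theorem~\ref{thm:dual}}
\begin{proof}
As in \cite{PCM}, group the triples of $\I$ according to $j=a+x$ and $l=b+x$. A group consists of the triples $(j-x,x,l-x)$ with
\[
\max\{0,j+l-n\}\le x\le\min\{j,l\}.
\]
The left side of \eqref{eq:cert} is affine in $x$ on this range, so it suffices to impose the inequality at the two ends. At the lower end $x=0$ or $a+x+b=n$, and at the upper end $a=0$ or $b=0$. Both ends lie in $\Ir$. Hence, for any $f,\lambda,\mu$, replacing $\I$ by $\Ir$ in \eqref{eq:cert} gives an equivalent system, and the claim follows from \eqref{eq:full}.
\end{proof}

\section*{Proof of Corollary~\ref{cor:small}}
\begin{proof}
Consider the LP
\[
\max_{v\in\R^{\Pairs}_{\ge0}}\ \sum_{\Pairs}v\,w(|T|)
\qquad\text{s.t.}\qquad
\sum_{\Pairs}v\,w(|S|)=1,\qquad \sum_{\Pairs}v\,d_i\ge0\quad\forall i\in[n].
\]
Its value is at most $W^\star$, by \eqref{eq:impl} with $\mu=W^\star$. If $\theta$ solves \eqref{eq:primal}, set $v=\theta(t)/|\Pairs_t|$ on each $\Pairs_t$. By \eqref{eq:mean}, this $v$ is feasible, and its value is $W^\star$. For any optimal $v$, the game $G_v$ thus has an equilibrium of welfare $1$ and an allocation of welfare $W^\star$, so it attains the infimum. With slack variables the LP has $n+1$ equality constraints, so some optimal $v$ has at most $n+1$ nonzero entries. Deleting the resources of value zero from $G_v$ gives the required game.
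\end{proof}

\section*{Proof of Theorem~\ref{thm:design}}
\begin{proof}
By Lemma~\ref{lem:key} and the proof of Theorem~\ref{thm:dual}, for every $f\in\R^n$ and $\mu>0$,
\[
\poa(f,w,n)\ge1/\mu
\quad\Longleftrightarrow\quad
(\lambda f,\mu)\text{ is feasible for \eqref{eq:design} for some }\lambda\ge0.
\]
Any $f$ with $f(1)>0$ has positive price of anarchy, so \eqref{eq:design} is feasible. The triple $(0,1,0)$ forces $\mu\ge1$, so an optimal solution exists. For any such solution, taking $\lambda=1$ gives $\poa(f_{\rm opt},w,n)\ge1/\mu_{\rm opt}$. For any $f$ with positive price of anarchy, taking $\mu=1/\poa(f,w,n)$ gives $\mu\ge\mu_{\rm opt}$, that is, $\poa(f,w,n)\le1/\mu_{\rm opt}$.
\end{proof}

\end{document}
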